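\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{url}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fN}{\mathsf{N}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fE}{\mathsf{E}}
\newcommand{\fW}{\mathsf{W}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Veering triangulations with two hinges and large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K32, 57Q15}

\begin{document}

\begin{abstract}
Futer and Gu\'eritaud asked whether a fan in a veering triangulation has universally bounded volume. Worden left open whether hyperbolic volume is at most a universal constant times the number of hinge tetrahedra. We answer both questions in the negative, by constructing layered veering triangulations of unbounded volume that have exactly two hinges, and in which one fan contains every tetrahedron. Along an explicit sequence of these triangulations, the largest volume of an angle structure is comparable to the logarithm of the hyperbolic volume. We also show that the number of hinges always bounds the Heegaard genus.
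\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the interior of a compact, connected, oriented $3$--manifold bounded by tori, and let $\tau$ be an ideal triangulation of $M$. A \emph{nonnegative angle structure} on $\tau$ gives each pair of opposite edges of each tetrahedron an angle in $[0,\pi]$, with sum $\pi$ in every tetrahedron and sum $2\pi$ around every edge. It is \emph{positive} if no angle vanishes, and \emph{taut} if all angles are $0$ or $\pi$. In a taut structure, the two edges of a tetrahedron with angle $\pi$ are its \emph{diagonals}, and the other four are \emph{thin}.

The angles of a tetrahedron determine a possibly flat ideal tetrahedron in $\mathbb{H}^3$. Adding up the volumes of these tetrahedra defines the \emph{volume functional} $\VV$, whose maximum over all nonnegative angle structures we denote by $\VV_{\max}(\tau)$. Casson and Rivin showed that $\VV_{\max}(\tau)=\vol(M)$ whenever $\tau$ is \emph{geometric}, that is, realized by positively oriented tetrahedra in the complete hyperbolic metric \cite{rivin, fg:survey}. This is a standard way to turn combinatorics into volume estimates.

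Agol \cite{agol} attached a canonical triangulation to the mapping torus of every pseudo--Anosov map whose singularities are punctures. It is \emph{layered}, meaning that it records a sequence of diagonal exchanges on the fiber. It also has the following property, stated in the form given by Hodgson, Rubinstein, Segerman, and Tillmann \cite[Proposition 1.4]{hrst}.

\begin{define}\label{def:veering}
A taut triangulation is \emph{veering} if its edges can be colored red and blue so that every tetrahedron, drawn as a square with its rising diagonal in front, has blue vertical sides and red horizontal sides. A tetrahedron is a \emph{hinge} if its diagonals have different colors. Around any edge, the two angles of $\pi$ separate two sequences of thin angles, called the \emph{fans} of that edge.
\end{define}

Veering triangulations admit positive angle structures \cite{hrst, fg:veering}, so the underlying manifolds are hyperbolic \cite[Corollary 4.6]{lackenby}. The construction of Futer and Gu\'eritaud passes through a nonnegative structure in which the hinges are regular and all other tetrahedra are flat. This suggests that the volume of $M$ resides in the hinges. For punctured torus bundles it does: if there are $h$ hinges, then
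\begin{equation}\label{eq:ptorus}
v_3\, h \;\le\; \vol(M) \;<\; v_8\, h ,
\end{equation}
where $v_3$ and $v_8$ are the volumes of the regular ideal tetrahedron and octahedron \cite[Theorem B.1]{gf:torus}. An analogue of \eqref{eq:ptorus} for all fibers would be a form of Brock's volume estimate \cite{brock} with constants independent of the genus.

Futer and Gu\'eritaud asked whether the union of the tetrahedra in a fan has universally bounded volume \cite[Section 1]{fg:veering}. Worden \cite{worden} found experimentally that volume is coarsely linear in $h$ for each fiber that he tested, and left open whether the slope has a universal upper bound. Our first result is that volume is not bounded by any function of $h$.

\begin{theorem}\label{thm:main}
Let $k,p$ be coprime integers with $1\le p\le k-2$, and let $k/p=[a_1;a_2,\dots,a_{2s-1}]$ be the continued fraction expansion of odd length. There is a one-cusped hyperbolic $3$--manifold $M_{k,p}$, with a layered veering triangulation $\tau_{k,p}$ by $k+1$ tetrahedra, such that:
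\begin{enumerate}
\item\label{i:hinges} exactly two tetrahedra are hinges;
\item\label{i:fan} one fan contains every tetrahedron;
\item\label{i:vol} $2v_3\, s-C<\vol(M_{k,p})<2v_8\, s$, for a universal constant $C$.
\end{enumerate}
\end{theorem}

The volume in these examples lies in the non-hinge tetrahedra. One might hope to recover it by choosing better angles there. Our second result shows that the best possible choice recovers only its logarithm. Let $f_0=0,\ f_1=1,\ f_2=1,\dots$ be the Fibonacci numbers. The expansion of $f_{2s}/f_{2s-1}$ consists of $2s-1$ ones, so the parameter $s$ below agrees with that of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:angles}
There is a universal constant $C$ such that, for $s\ge3$, $k=f_{2s}$ and $p=f_{2s-1}$,
$$\frac{\pi}{24}\,\log s\;\le\;\VV_{\max}(\tau_{k,p})\;\le\; C\log s .$$
\end{theorem}

These theorems have several consequences.

First, the question about fans has a negative answer whether volume is measured in the complete metric or in an angle structure. A fan of length $d$ can have volume of order $\log d$ in the first sense, and of order $\log\log d$ in the second.

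Second, the Casson--Rivin method applied to veering triangulations cannot estimate volume, even up to a universal factor. Veering triangulations were already known to be non-geometric in examples, by Hodgson, Issa, and Segerman \cite{his}, and generically, by Futer, Taylor, and Worden \cite{ftw}. Non-geometricity alone does not say how far $\VV_{\max}$ is from the true volume. Here the ratio $\VV_{\max}/\vol$ tends to $0$. In particular, the triangulations of Theorem \ref{thm:angles} are non-geometric for large $s$.

Third, neither phenomenon depends on having few hinges. Under finite covers, the hinge number and the volume are multiplied by the degree. So is $\VV_{\max}$, because $\VV$ is concave and angles can be averaged over the sheets.

Although hinges do not bound the volume, they do bound the topology.

\begin{theorem}\label{thm:genus}
If $M$ has a veering triangulation with $h$ hinges, then the Heegaard genus of $M$ is at most $4h+1$.
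\end{theorem}

Several ideas below have precedents. Baker \cite{baker} used curves with long continued fractions on a genus one fiber to find Berge knots of large volume. The cutting of tetrahedra in Section \ref{sec:bundle} comes from the shearing decomposition of Schleimer and Segerman \cite{ss}. The upper bound in Theorem \ref{thm:angles} is a statement about irregularities of distribution, and we adapt the Riesz product argument by which Hal\'asz \cite{halasz} reproved Schmidt's theorem \cite{schmidt}. There is also a parallel with binary search trees. Described by empty rectangles \cite{gueritaud:ct}, hinges are the pinwheels that Lecomte and Weinstein \cite{lw} use to compute Wilber's funnel bound. Cao, Qi, and Wang \cite{cqw} recently showed that this bound is not tight. We do not use their result.

Theorem \ref{thm:angles} is proved only for the Fibonacci family, and we leave two questions open: \emph{Do geometric veering triangulations satisfy $\vol(M)\le Ch$? Does every veering triangulation whose fans have length at most $d$ satisfy $\VV_{\max}=O(h\log\log d)$ as $d \to \infty$?}

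\subsection{Organization}
Section \ref{sec:construction} builds $\tau_{k,p}$ and checks its combinatorial properties. In Section \ref{sec:bundle}, we relate $M_{k,p}$ to a punctured torus bundle by Dehn surgery, which completes the proof of Theorem \ref{thm:main}. The two inequalities of Theorem \ref{thm:angles} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:genus} contains the proof of Theorem \ref{thm:genus}.

\section{A fan that fills the manifold}\label{sec:construction}

In this section, we construct $\tau_{k,p}$. The idea is to take the standard $k$--tetrahedron triangulation of a lens space, and replace one tetrahedron by two hinges.

Let $\Delta$ be the join of two segments $u_0u_1$ and $v_0v_1$, parametrized by the unit cube via
\begin{equation}\label{eq:cube}
(x,y,z)\mapsto z\big((1-x)u_0+xu_1\big)+(1-z)\big((1-y)v_0+yv_1\big).
\end{equation}
We name its faces after the sides of the $(x,y)$--square:
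$$\fN=u_0u_1v_1,\qquad \fW=u_0v_0v_1,\qquad \fS=u_0u_1v_0,\qquad \fE=u_1v_0v_1 .$$
Call $\fN,\fW$ the \emph{upper} faces and $\fS,\fE$ the \emph{lower} faces. The diagonals are $u_0v_1=\fN\cap\fW$ and $u_1v_0=\fS\cap\fE$. Color $u_0u_1$ and $v_0v_1$ blue, color $u_0v_0$ and $u_1v_1$ red, and orient $\Delta$ so that it agrees with Definition \ref{def:veering}.

\begin{define}\label{def:tau}
Take copies $\Delta_n$ of $\Delta$, for $n\in\ZZ/k$ with $n\neq0$, and color both their diagonals red. Take two more copies $H^+$ and $H^-$. In $H^+$, the upper diagonal is red and the lower one is blue. In $H^-$, the upper diagonal is blue and the lower one is red. For every $n\in\ZZ/k$, perform the \emph{straight} gluings
\begin{align*}
\fN(\Delta_n)&\to\fS(\Delta_{n+p}), & u_0u_1v_1&\mapsto u_0u_1v_0,\\
\fW(\Delta_n)&\to\fE(\Delta_{n-1}), & u_0v_0v_1&\mapsto u_1v_0v_1 .
\end{align*}
Here an upper face of ``$\Delta_0$'' means that face of $H^+$, and a lower face of ``$\Delta_0$'' means that face of $H^-$. Pair the four remaining faces by the \emph{twisted} gluings
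\begin{align*}
\fN(H^-)&\to\fE(H^+), & u_0u_1v_1&\mapsto v_0u_1v_1,\\
\fW(H^-)&\to\fS(H^+), & u_0v_0v_1&\mapsto u_0v_0u_1 .
\end{align*}
The resulting complex, with its vertices removed, is $(M_{k,p},\tau_{k,p})$.
\end{define}

\begin{lemma}\label{lemma:veering}
$\tau_{k,p}$ is a veering triangulation of a one-cusped oriented manifold. It satisfies conclusions \eqref{i:hinges} and \eqref{i:fan} of Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
Every gluing preserves colors. Every gluing is induced by a transposition of the vertex labels, and so is compatible with the orientations. It remains to follow the edges.

There is one red edge $r_n$ for each $n\in\ZZ/k$. In cyclic order, it appears as
\begin{equation}\label{eq:red}
\Delta_n(u_0v_0),\quad \Delta_{n-1}(u_1v_0),\quad \Delta_{n-1-p}(u_1v_1),\quad \Delta_{n-p}(u_0v_1).
\end{equation}
In this list, a diagonal of $\Delta_0$ stands for the red diagonal of one hinge. A thin edge of $\Delta_0$ stands for that edge in both hinges, which follow one another across a twisted face.

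Since $p$ is prime to $k$, all blue edges are identified to a single edge. In cyclic order, and with consistent orientations, it appears as
\begin{equation}\label{eq:blue}
\begin{aligned}
&H^-(u_0v_1),\quad H^+(u_0u_1),\ \Delta_p(u_0u_1),\ \Delta_{2p}(u_0u_1),\dots,\Delta_{-p}(u_0u_1),\ H^-(u_0u_1),\\
&H^+(v_0u_1),\quad H^-(v_0v_1),\ \Delta_1(v_0v_1),\ \Delta_2(v_0v_1),\dots,\Delta_{-1}(v_0v_1),\ H^+(v_0v_1).
\end{aligned}
\end{equation}
No edge is identified with its reverse, and each edge occurs exactly twice as a diagonal. Thus the triangulation is taut, and the vertex links are orientable surfaces of Euler characteristic $0$. It is veering by construction. The straight gluings identify all $u$--vertices and all $v$--vertices, and the twisted gluings merge these two classes, so there is one cusp. The hinges are $H^+$ and $H^-$. By \eqref{eq:blue}, each fan of the blue edge contains every tetrahedron.
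\end{proof}

\begin{lemma}\label{lemma:layered}
$\tau_{k,p}$ is layered.
\end{lemma}

\begin{proof}
Upper faces are always glued to lower faces, so the $2$--skeleton is a transversely oriented branched surface. Give weight $1$ to the $2k$ straight faces and weight $0$ to the two twisted faces. By \eqref{eq:red} and \eqref{eq:blue}, the total weight is $2$ on each side of a red edge, and $k$ on each side of the blue edge. Hence the weights define an ideally triangulated surface $\Sigma$ carried by the $2$--skeleton.

Suppose that both lower faces of a tetrahedron have positive weight. Their uppermost sheets are then adjacent, and pushing them through the tetrahedron is a diagonal exchange. This subtracts $1$ from the weights of the lower faces and adds $1$ to those of the upper faces. We may perform the exchange in $H^-$, then in $H^+$, then in each $\Delta_n$ in any order, because the weight of a face is lowered only by the tetrahedron above it. At the end, each tetrahedron has been crossed once and each weight has its initial value. So these exchanges carry $\Sigma$ to itself and lay down $\tau_{k,p}$. If $\Sigma$ is disconnected, follow one component until it returns.
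\end{proof}

\section{Uncovering a torus bundle}\label{sec:bundle}

In this section, we estimate the volume of $M=M_{k,p}$. We will see that the non-hinge tetrahedra fill a thickened punctured torus, whose two ends are marked by slopes far apart in the Farey graph. Put
$$L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\Phi=L^{a_1}R^{a_2}\cdots L^{a_{2s-1}}R .$$
The word $\Phi$ has $2s$ syllables, and sends $(1,0)$ to $(p,k)$. Each syllable is a power of a Dehn twist along a curve in a fiber of the corresponding bundle.

\begin{proposition}\label{prop:surgery}
There are a knot $\gamma\subset M$ and a once-punctured torus bundle $V$ with monodromy $\Phi$ or $-\Phi$ such that
$$M\setminus\gamma\;\cong\; V\setminus K,$$
where $K$ is the twisting curve of the last syllable of $\Phi$. The end at $\gamma$ corresponds to the cusp of $V$, and the meridian $\mu$ of $\gamma$ meets the fiber slope exactly once.
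\end{proposition}

\begin{proof}
In the coordinates \eqref{eq:cube}, cut each hinge $H^\pm$ along the quadrilateral $Q^\pm=\{x=y\}$, which is bounded by its four thin edges. Let $X$ be the complex obtained by gluing the $\Delta_n$, the upper half of $H^+$, and the lower half of $H^-$ along the straight faces. Let $W$ be obtained by gluing the other two halves along the twisted faces. Then $M$ is the union of $X$ and $W$ along $Q^+$ and $Q^-$.

\smallskip
\emph{Step 1: the complex $X$.} Let
\begin{equation}\label{eq:lattice}
\Gamma=\{(i,j)\in\ZZ^2 : i+pj\equiv0 \bmod k\},\qquad T=\RR^2/\Gamma .
\end{equation}
The torus $T$ is tiled by $k$ unit squares. Label the square with lower left corner $(i,j)$ by $i+pj\in\ZZ/k$. The vertical grid lines form a single simple closed curve $A$, and the horizontal ones form a single simple closed curve $B$. In the basis $(k,0)$, $(-p,1)$ of $\Gamma=H_1(T)$, we have $[B]=(1,0)$ and $[A]=(p,k)$. Thus $\Phi[B]=[A]$.

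Since $1+p\not\equiv0 \bmod k$, the rising diagonal of square $0$ is an embedded arc. Slit $T$ along this arc to obtain a one-holed torus $F$. The straight gluings are exactly the adjacencies of the grid, so \eqref{eq:cube} defines a quotient map
\begin{equation}\label{eq:quotient}
(F\times[0,1])\setminus\big(A\times\{1\}\cup B\times\{0\}\big)\longrightarrow X,
\end{equation}
which sends $\bdy F\times[0,1]$ to $Q^+\cup Q^-$. This map is injective away from two rectangles. The rectangle $(F\setminus A)\times\{1\}$ is foliated by vertical segments running from one side of the slit to the other. Each segment is crushed to a point, and the image is a blue edge $e_1$ of $X$. In the same way, $(F\setminus B)\times\{0\}$ is crushed along horizontal segments to a blue edge $e_0$.

\smallskip
\emph{Step 2: the complex $W$.} For this step, restore the vertices of $W$. The two twisted faces form the square $\fN(H^-)\cup\fW(H^-)$, with the side $u_0u_1$ glued to the side $v_0v_1$. This is an annulus bounded by two red loops. It is divided into two triangles by the blue spanning arcs
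$$e^+=H^-(u_0v_1),\qquad e^-=H^+(v_0u_1).$$
The half of $H^+$ thickens one side of the annulus everywhere except along $e^+$. The half of $H^-$ thickens the other side everywhere except along $e^-$. Hence $W$ is a solid torus with $\bdy W=Q^+\cup Q^-$, and both blue sides of $Q^\pm$ are equal to $e^\pm$.

The curve $\kappa=e^+\cup e^-$ is a simple closed curve on $\bdy W$. In the annulus, it is homotopic to a red loop. So $\kappa$ is a longitude of $W$. Let $\gamma$ be a core curve in the interior of $W$, and identify $W\setminus\gamma$ with $\bdy W\times[0,1)$.

\smallskip
\emph{Step 3: cutting along a pair of pants.} By \eqref{eq:blue}, the blue edge of $M$ is surrounded by four sectors. In cyclic order, these are $W$ along $e^+$, then $X$ along $e_1$, then $W$ along $e^-$, then $X$ along $e_0$. The arcs $e^+$ and $e^-$ are identified in $M$ by a map that fixes both endpoints. Therefore $\kappa\times[0,1)$, with the two vertices on $\kappa$ deleted, becomes a properly embedded thrice-punctured sphere $\Pi\subset M\setminus\gamma$. One of its punctures lies at $\gamma$, with slope $\kappa$.

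Cut $M\setminus\gamma$ along $\Pi$. This separates $e_1$ from $e_0$. It also cuts the torus $\bdy W$ into the annulus formed by $Q^+$ and $Q^-$ glued along their red sides, which is the annulus $\bdy F\times[0,1]$ of Step 1. So the cut-open manifold is $X$ with an open collar attached along this annulus.

Let $F^\circ$ be the punctured torus obtained by attaching an open collar to $F$. Crushing a rectangle in the boundary of a $3$--manifold onto an arc does not change the homeomorphism type. By \eqref{eq:quotient}, the cut-open manifold is therefore homeomorphic to
$$(F^\circ\times[0,1])\setminus\big(A\times\{1\}\cup B\times\{0\}\big),$$
with the two copies of $\Pi$ corresponding to $(F^\circ\setminus A)\times\{1\}$ and $(F^\circ\setminus B)\times\{0\}$.

\smallskip
\emph{Step 4: regluing.} We recover $M\setminus\gamma$ by gluing along a homeomorphism $F^\circ\setminus B\to F^\circ\setminus A$. It preserves orientation because $M$ is orientable, and it preserves the puncture of $F^\circ$. An orientation-preserving homeomorphism of thrice-punctured spheres is determined up to isotopy by its action on the ends. There are two ways to match the sides of $B$ with the sides of $A$, and they are realized by $\Phi$ and $-\Phi$. Thus $M\setminus\gamma$ is the mapping torus of $\pm\Phi$ with the curve $K=B\times\{0\}$ removed. Note that $R$ is a twist along $B$. The fiber slope is $\kappa$, which meets $\mu$ once by Step 2.
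\end{proof}

We combine this with the following known estimates. In \eqref{k:vol} and \eqref{k:cusp}, $V$ is any once-punctured torus bundle whose monodromy is, up to sign, a positive word in $L$ and $R$ with $2s$ cyclic syllables.

\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item\label{k:vol} We have $\vol(V)\ge2v_3s$. Removing the twisting curves of all $2s$ syllables gives a hyperbolic manifold of volume $2v_8s$. See Gu\'eritaud and Futer \cite[Theorem B.1 and its proof]{gf:torus}.
\item\label{k:cusp} For a universal $c_0>0$, every slope on the maximal cusp of $V$ other than the fiber slope has length at least $c_0s$. See Futer, Kalfagianni, and Purcell \cite[Theorem 4.1]{fkp:farey}.
\item\label{k:fill} Filling a cusp along a slope of length $\ell>2\pi$ gives a hyperbolic manifold, whose volume is at least $(1-(2\pi/\ell)^2)^{3/2}$ times the original volume \cite[Theorem 1.1]{fkp:filling}.
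\item\label{k:thurston} Hyperbolic volume strictly decreases under Dehn filling \cite[Theorem 6.5.6]{thurston}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lemma:veering} and \ref{lemma:layered}, $M$ is hyperbolic and only \eqref{i:vol} remains. By Proposition \ref{prop:surgery}, $M$ is a Dehn filling of $V\setminus K$, which is itself a filling of the drilled manifold in \eqref{k:vol}. So $\vol(M)<2v_8s$ by \eqref{k:thurston}.

For the lower bound, we may assume $c_0s\ge4\pi$, since smaller values of $s$ can be absorbed into $C$. Filling $K$ back in shows that the closed manifold $V(\mu)$ is a Dehn filling of $M$. As $\mu$ is not the fiber slope, \eqref{k:vol}--\eqref{k:thurston} give
$$\vol(M)\;>\;\vol(V(\mu))\;\ge\;\Big(1-\frac{4\pi^2}{c_0^2s^2}\Big)^{3/2}2v_3s\;\ge\;2v_3s-\frac{12\pi^2v_3}{c_0^2\,s}.\qedhere$$
\end{proof}

\section{An upper bound on the volume functional}\label{sec:upper}

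In this section, we prove the upper bound in Theorem \ref{thm:angles}. The angles at the blue edge add up to $2\pi$, so they can carry much volume only if they are spread over many tetrahedra. We will show that the equations at the red edges prevent this.

Throughout this section and the next, $m=2s\ge6$, $k=f_m$ and $p=f_{m-1}$. The letter $C$ denotes universal constants, which may change from line to line. Let $\varphi$ be the golden ratio. For $1\le r\le m-1$, we have the standard facts
\begin{gather}
\varphi^{r-2}\le f_r\le\varphi^{r-1},\qquad f_{r+4}\ge5f_r,\qquad f_m=f_rf_{m-r+1}+f_{r-1}f_{m-r},\label{eq:fib}\\
pf_r\equiv(-1)^{r+1}f_{m-r}\pmod k .\label{eq:docagne}
\end{gather}

Fix a nonnegative angle structure on $\tau_{k,p}$. In the tetrahedron $\Delta_n$, let $\alpha_n$, $\beta_n$, $\omega_n$ be the angles at the blue edges, the thin red edges, and the diagonals, respectively. Put $\psi_n=\alpha_n+\beta_n=\pi-\omega_n$, and set $\alpha_0=\psi_0=0$. The equation at the blue edge gives
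\begin{equation}\label{eq:mass}
t:=\sum_n\alpha_n\le\pi .
\end{equation}
By \eqref{eq:red}, the equation at $r_n$ reads $\beta_n+\omega_{n-1}+\beta_{n-1-p}+\omega_{n-p}=2\pi$, as long as no index is $0$. Therefore, for all $n\in\ZZ/k$,
\begin{equation}\label{eq:wave}
\psi_n-\psi_{n-1}-\psi_{n-p}+\psi_{n-1-p}=\alpha_n+\alpha_{n-1-p}-\nu_n,
\end{equation}
where the error $\nu_n$ vanishes unless $n\in\{0,1,p,1+p\}$, and $|\nu_n|\le4\pi$. Summing over $n$ shows that $\sum\nu_n=2t$.

For an integer $\xi$, define
$$\Psi(\xi)=\frac1k\sum_n\psi_n\cos\frac{2\pi n\xi}{k},\qquad
a(\xi)=\sum_n\alpha_n\Big(1-\cos\frac{2\pi n\xi}{k}\Big)\ \in[0,2\pi].$$

\begin{lemma}\label{lemma:fourier}
Let $\xi,\eta$ be integers with $\eta\equiv p\xi \bmod k$. Put $x=\pi\xi/k$ and $y=\pi\eta/k$. Then
$$\big|\,2k\sin x\,\sin y\;\Psi(\xi)-a(\xi)\,\big|\;\le\; C\,(|x|+|y|).$$
\end{lemma}

\begin{proof}
Let $\zeta=e^{2ix}$, so that $\zeta^p=e^{2iy}$. Write $\hat\psi=\sum\psi_n\zeta^n$, and define $\hat\alpha$ and $\hat\nu$ likewise. Equation \eqref{eq:wave} gives
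$$(1-e^{2ix})(1-e^{2iy})\,\hat\psi=(1+e^{2i(x+y)})\,\hat\alpha-\hat\nu .$$
Multiplying by $-e^{-i(x+y)}$, we get
$$4\sin x\sin y\;\hat\psi=e^{-i(x+y)}\hat\nu-2\cos(x+y)\,\hat\alpha .$$
On the support of $\nu$, we have $|\zeta^n-1|\le2(|x|+|y|)$. Also $|\hat\alpha|\le\pi$ by \eqref{eq:mass}. Hence the right side differs from $2t-2\hat\alpha$ by at most $C(|x|+|y|)$. Now take real parts.
\end{proof}

The key estimate says that about $m$ different frequencies share a single bounded budget.

\begin{proposition}\label{prop:riesz}
$\displaystyle\sum_{r=1}^{m-1}a(f_r)\le C$.
\end{proposition}

\begin{proof}
Let $I$ be the intersection of $[12,m-12]$ with one residue class modulo $12$, and let $a_I=\sum_{r\in I}a(f_r)$. There are twelve such sets, and they miss at most $22$ indices. So it suffices to bound $a_I$. The sign $\sigma=(-1)^{r+1}$ is the same for all $r\in I$.

For $\eps\in\{-1,0,1\}^I$, let $|\eps|$ be the size of its support, and put
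$$\xi(\eps)=\sum_r\eps_rf_r,\qquad \eta(\eps)=\sigma\sum_r\eps_rf_{m-r}.$$
Then $\eta(\eps)\equiv p\,\xi(\eps)$ by \eqref{eq:docagne}. Suppose $\eps\neq0$, and let $r\le r'$ be the smallest and largest indices in its support. By \eqref{eq:fib}, one term dominates each sum:
$$\tfrac34f_{r'}\le|\xi(\eps)|\le\tfrac54f_{r'}\le\tfrac k4,\qquad \tfrac34f_{m-r}\le|\eta(\eps)|\le\tfrac54f_{m-r}\le\tfrac k4 .$$
In the notation of Lemma \ref{lemma:fourier}, it follows that $|x|+|y|\le C(\varphi^{r'-m}+\varphi^{-r})$ and
$$2k\,|\sin x\sin y|\;\ge\;\frac{8\,|\xi(\eps)\eta(\eps)|}{k}\;\ge\;\frac92\,\frac{f_{r'}f_{m-r}}{f_m}\;\ge\;\frac92\,\varphi^{r'-r-3}\;\ge\;\varphi^{r'-r}.$$
Thus the lemma gives
\begin{equation}\label{eq:high}
|\Psi(\xi(\eps))|\le\varphi^{r-r'}\Big(a(\xi(\eps))+C(\varphi^{r'-m}+\varphi^{-r})\Big).
\end{equation}
For the single frequency $\xi=f_r$, with $\eta=\sigma f_{m-r}$, the number $2k\sin x\sin y$ has sign $\sigma$. Its absolute value lies between $1$ and $2\pi^2f_rf_{m-r}/k\le2\pi^2$. So the lemma also gives
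\begin{equation}\label{eq:low}
\sigma\,\Psi(f_r)\ge\frac{a(f_r)}{2\pi^2}-C(\varphi^{r-m}+\varphi^{-r}).
\end{equation}

Now consider the Riesz product
$$P(n)=\prod_{r\in I}\Big(1+\cos\frac{2\pi nf_r}{k}\Big)=\sum_\eps2^{-|\eps|}\cos\frac{2\pi n\,\xi(\eps)}{k}.$$
It is nonnegative. Its mean over $\ZZ/k$ is $1$, because $\xi(\eps)\not\equiv0$ for $\eps\ne0$. Since $0\le\psi_n\le\pi$, the number
$$\frac1k\sum_nP(n)\psi_n=\Psi(0)+\sum_{r\in I}\Psi(f_r)+\sum_{|\eps|\ge2}2^{-|\eps|}\Psi(\xi(\eps))$$
lies in $[0,\pi]$, and so does $\Psi(0)$. Summing \eqref{eq:low} over $I$, we obtain
\begin{equation}\label{eq:compare}
\frac{a_I}{2\pi^2}\le C+\sum_{|\eps|\ge2}2^{-|\eps|}\,|\Psi(\xi(\eps))| .
\end{equation}

To bound the last sum, fix the extreme indices $r$ and $r'=r+12j$, where $j\ge1$. The weights $2^{-|\eps|}$ of the vectors with these extreme indices add up to $2^{j-1}$. The identity $1-\cos\theta=\frac12|1-e^{i\theta}|^2$, the triangle inequality and Cauchy--Schwarz give
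$$a(\xi(\eps))\le(j+1)\sum_{\rho\in I\cap[r,r']}a(f_\rho).$$
For fixed $j$, each $\rho$ lies in at most $j+1$ such intervals $[r,r']$, and the error terms in \eqref{eq:high} form geometric series in $r$. Since $\varphi^{12}>321$, we conclude that
$$\sum_{|\eps|\ge2}2^{-|\eps|}\,|\Psi(\xi(\eps))|\;\le\;\sum_{j\ge1}2^{j-1}\varphi^{-12j}\big((j+1)^2a_I+C\big)\;\le\;\frac{a_I}{4\pi^2}+C .$$
Substituting this in \eqref{eq:compare} bounds $a_I$.
\end{proof}

Next, we check that few tetrahedra are cheap for this budget. For $n\in\ZZ/k$, let $J(n)$ be the number of $r\in\{1,\dots,m-1\}$ such that $nf_r/k$ is at distance at least $1/3$ from $\ZZ$. For each such $r$, we have $1-\cos(2\pi nf_r/k)\ge3/2$. Hence Proposition \ref{prop:riesz} implies
\begin{equation}\label{eq:budget}
\sum_n\alpha_nJ(n)\le C .
\end{equation}

\begin{lemma}\label{lemma:count}
$\displaystyle\sum_{n\in\ZZ/k}m^{-3J(n)}\le e^2$.
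\end{lemma}

\begin{proof}
For $0\le r\le m$, let $z_r\in(-\frac12,\frac12]$ be congruent to $nf_r/k$ modulo $1$. Note that $z_0=z_m=0$. For $1\le r\le m-1$, the number $c_r=z_{r+1}-z_r-z_{r-1}$ is an integer, so it lies in $\{-1,0,1\}$. It vanishes if all three terms have absolute value less than $1/3$. Thus at most $3J(n)$ of the $c_r$ are nonzero. Solving the recurrence gives
$$0=z_m=f_mz_1+\sum_rc_rf_{m-r},$$
so the vector $(c_r)$ determines $z_1$, and hence $n$. The sum in the lemma is therefore at most $(1+2/m)^{m-1}\le e^2$.
\end{proof}

Recall that an ideal tetrahedron with angles $\alpha,\beta,\omega$ has volume $\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\omega)$, where $\Lambda(\theta)=-\int_0^\theta\log|2\sin u|\,du$. This volume is a concave function of the angles \cite{fg:survey}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:angles}]
For fixed $\alpha$, concavity shows that the volume is largest when $\beta=\omega$. Its value there is
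$$2\Lambda(\alpha/2)=-\int_0^\alpha\log\big(2\sin(u/2)\big)\,du\;\le\;\alpha\log(1/\alpha)+2\alpha ,$$
where we used $2\sin(u/2)\ge2u/\pi$. For any $b>0$, we have $\alpha\log(1/\alpha)\le\alpha\log(1/b)+b$. Apply this to $\Delta_n$ with $b=m^{-3J(n)}$. The two hinges contribute at most $2v_3$. By \eqref{eq:mass}, \eqref{eq:budget} and Lemma \ref{lemma:count},
$$\VV\;\le\;2v_3+2\pi+3\log m\sum_n\alpha_nJ(n)+e^2\;\le\; C\log m .$$
Since $m=2s$ and $s\ge3$, the bound follows.
\end{proof}

\section{Unflattening the fan}\label{sec:lower}

In this section, we construct an angle structure that attains the order of magnitude found in Section \ref{sec:upper}.

Start with the structure in which both hinges are regular and $(\alpha_n,\beta_n,\omega_n)=(0,\frac{2\pi}3,\frac\pi3)$ for all $n\ne0$. This is the structure of \cite[Lemma 4.1]{fg:veering} with parameter $\pi/6$; its edge equations can also be read off from \eqref{eq:red} and \eqref{eq:blue}.

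To each edge $e$ is associated a \emph{leading--trailing deformation}, which preserves all the angle equations \cite[Section 3]{fg:veering}. For each appearance of $e$ in a tetrahedron, it raises one of the other two angles by $1$ and lowers the remaining one by $1$. With a suitable choice of sign, a thin red edge raises $\alpha$ and lowers $\omega$, while a diagonal raises $\beta$ and lowers $\alpha$.

Apply the deformation about each red edge $r_n$ with coefficient $w_n$. By \eqref{eq:red}, the angles of $\Delta_n$ become
\begin{equation}\label{eq:deformed}
\begin{gathered}
\alpha_n=(\Box w)_n:=w_n-w_{n+1}-w_{n+p}+w_{n+1+p},\\
\beta_n=\tfrac{2\pi}3+w_{n+1}+w_{n+p},\qquad \omega_n=\tfrac\pi3-w_n-w_{n+1+p}.
\end{gathered}
\end{equation}
Each angle of a hinge changes by at most $3\max|w_n|$. Consequently, we obtain a nonnegative angle structure whenever $|w_n|\le\pi/24$ for all $n$ and $(\Box w)_n\ge0$ for all $n\neq0$. Write $\delta_n$ for the indicator function of $n$.

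\begin{lemma}\label{lemma:rectangle}
For $2\le r\le m-2$, there is a function $w^r:\ZZ/k\to\{-1,0,1\}$ such that
$$\Box w^r=\delta_{f_{m-r}}+\delta_{-f_{m-r}}-2\delta_0 .$$
\end{lemma}

\begin{proof}
By \eqref{eq:docagne}, the vector $(X,Y)=((-1)^rf_{m-r},f_r)$ lies in the lattice $\Gamma$ of \eqref{eq:lattice}. By \eqref{eq:fib}, it has determinant $\pm k$ with the corresponding vector for $r+1$. So it is primitive in $\Gamma$.

Let $\chi_X:\ZZ\to\ZZ$ be the finitely supported function with $\chi_X(i+1)-\chi_X(i)=\delta_0(i)-\delta_X(i)$, and define $\chi_Y$ likewise. The function $g(i,j)=-\chi_X(i)\chi_Y(j)$ is, up to sign, the indicator of a block of $|X|\times|Y|$ integer points. Its mixed second difference is
$$\delta_{(X,0)}+\delta_{(0,Y)}-\delta_{(0,0)}-\delta_{(X,Y)}.$$
Let $w^r$ be the pushforward of $g$ under $(i,j)\mapsto i+pj$. Since $pY\equiv-X$, the function $\Box w^r$ has the stated form.

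It remains to check that the block injects into $\ZZ/k$. Suppose that $(X',Y')\in\Gamma$ satisfies $|X'|<|X|$ and $|Y'|<|Y|$. In our range of $r$, we have $f_{m-r+1}\ge\frac32f_{m-r}$ and $f_{r-1}\ge\frac12f_r$. So \eqref{eq:fib} gives
$$|XY'-X'Y|<2f_rf_{m-r}\le k .$$
This determinant is a multiple of $k$, so it vanishes. As $(X,Y)$ is primitive, $(X',Y')=0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:angles}]
Set $\alpha=\pi/(24m)$ and $w=\alpha\sum_{r=2}^{m-2}w^r$. Then $|w_n|\le\pi/24$, and $\Box w\ge0$ away from $0$. So \eqref{eq:deformed} is a nonnegative angle structure.

The residues $\pm f_2,\dots,\pm f_{m-2}$ are distinct and nonzero, because $f_{m-2}<k/2$. Hence $2(m-3)$ tetrahedra have $\alpha_n=\alpha$. In each of them, $[\beta_n,\beta_n+\alpha]\subset[\frac{7\pi}{12},\frac{3\pi}4]$, and $2\sin u\ge1$ on this interval. The volume of each is therefore
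$$\Lambda(\alpha)+\int_{\beta_n}^{\beta_n+\alpha}\log(2\sin u)\,du\;\ge\;\Lambda(\alpha)\;\ge\;\alpha\log\frac1{2\alpha}\;\ge\;\alpha\log m .$$
Since $2(m-3)\ge m$, the total volume is at least $\frac\pi{24}\log m\ge\frac\pi{24}\log s$.
\end{proof}

\section{Heegaard genus}\label{sec:genus}

In this section, $\tau$ is an arbitrary veering triangulation of $M$, with $n$ tetrahedra and $h$ hinges. It has $2n$ faces and $n$ edges. We use three facts from \cite[Section 2]{fg:veering}:
\begin{itemize}
\item Every fan is nonempty, and $h>0$.
\item A fan of length $1$ contains no hinge.
\item In a longer fan, exactly the first and last entries belong to hinges.
\end{itemize}

Call an edge \emph{plain} if it belongs to no hinge.

\begin{lemma}\label{lemma:plain}
At most $4h$ edges are not plain. If $e$ is a plain edge, then every tetrahedron containing $e$ has both diagonals of the same color as $e$.
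\end{lemma}

\begin{proof}
At most $2h$ edges are diagonals of hinges. The hinges have $4h$ thin edges in total, and a fan containing one of them contains two. So at most $2h$ edges occur as thin edges of hinges.

Now let $e$ be plain, and say it is red. The two tetrahedra in which $e$ is a diagonal have red diagonals, so all their faces have two red sides. Both fans of $e$ have length $1$, so the other two tetrahedra around $e$ share faces with these. A non-hinge tetrahedron that has a face with two red sides has red diagonals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
The spine dual to $\tau$ has a $1$--cell for each face and a $2$--cell for each edge. Let $Z$ be the union of its $1$--skeleton with the $2$--cells dual to plain edges. By Lemma \ref{lemma:plain}, $\chi(Z)\ge-4h$.

We claim that $Z$ collapses to a graph. Collapse $2$--cells through free sides for as long as possible, and let $E$ be the set of plain edges whose cells survive. Suppose that $E$ is nonempty, and say it contains a red edge. By Lemma \ref{lemma:plain}, a face with a red side in $E$ has exactly two red sides, and its blue side is not plain. Its dual $1$--cell is not free, so both red sides lie in $E$.

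A tetrahedron containing a red edge of $E$ has four red edges. They form a cycle in which consecutive edges share a face, so all four lie in $E$. Every adjacent tetrahedron then also contains a red edge of $E$. Since $M$ is connected, every tetrahedron contains a plain edge. This contradicts $h>0$, and proves the claim.

A regular neighborhood of $Z$ is therefore a handlebody of genus $1-\chi(Z)\le4h+1$. The compact core of $M$ is obtained from it by attaching one $2$--handle for each remaining edge. This gives the desired Heegaard splitting.
\end{proof}

\end{document}
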